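# Robust filtering with correlated noise: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark (1978) asked for a version of the nonlinear filter that is a continuous function of the observed path. For correlated noise and multidimensional observation, Crisan, Diehl, Friz and Oberhauser [*Ann. Appl. Probab.* **23** (2013) 2139–2160] obtained such a version as a function of the observation together with its Lévy area. We give a short, self-contained proof of their theorem, including the local Lipschitz bound. The core is one induction over the intervals of a time grid, which shows that an explicit Euler-type scheme is Lipschitz in the rough path, uniformly in the mesh. No rough integral, sewing lemma or result on rough differential equations is used.

## 1. Introduction

Fix $t>0$. On a probability space $(\Omega,\mathcal F,\mathbb P)$, consider a $d_X$-dimensional signal $X$ and a $d_Y$-dimensional observation $Y$ satisfying

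$$
\begin{aligned}
dX_r&=l_0(X_r,Y_r)\,dr+\sum_k Z_k(X_r,Y_r)\,dW^k_r+\sum_j L_j(X_r,Y_r)\,dB^j_r,\\
dY_r&=h(X_r,Y_r)\,dr+dW_r,\qquad Y_0=0 .
\end{aligned}
$$

The Brownian motions $B$, $W$ and the bounded initial value $X_0$ are independent. Write $\mathcal Y_t$ for the completed $\sigma$-field generated by $Y$ on $[0,t]$. For a bounded Lipschitz function $f$, the filter is

$$\pi_t(f)=\mathbb E_{\mathbb P}[f(X_t,Y_t)\mid\mathcal Y_t].$$

The function $h$ will be bounded, so we may define a probability measure $\mathbb P_0$ by

$$
d\mathbb P_0=e^{-I_t}\,d\mathbb P,\qquad I_s=\sum_k\int_0^s h^k(X_r,Y_r)\,dY^k_r-\frac12\int_0^s|h(X_r,Y_r)|^2\,dr .
$$

From now on $\mathbb E$ is expectation under $\mathbb P_0$. By Girsanov's theorem, $(B,Y)$ is a $\mathbb P_0$-Brownian motion on $[0,t]$, independent of $X_0$. Bayes' rule gives the Kallianpur–Striebel formula

$$
\pi_t(f)=\frac{p_t(f)}{p_t(1)},\qquad p_t(f)=\mathbb E\big[f(X_t,Y_t)e^{I_t}\mid\mathcal Y_t\big].\tag{1}
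$$

Clark [5] proposed to represent $\pi_t(f)$ as a function of $Y$ that is continuous in the supremum norm. This is possible for uncorrelated noise [5, 6, 16] and for scalar observation (see [10]), but not in general. Crisan, Diehl, Friz and Oberhauser [7, Theorems 6 and 7] replaced $Y$ by its rough path lift $\mathbf Y$ and constructed a function $\theta$ with

$$\pi_t(f)=\theta(\mathbf Y)\qquad\mathbb P\text{-a.s.}\tag{2}$$

They showed that $\theta$ is locally uniformly continuous if $Z,h\in\mathrm{Lip}^{4+\epsilon}$, and locally Lipschitz if $Z,h\in\mathrm{Lip}^{5+\epsilon}$. The other coefficients are bounded and Lipschitz.

We know of three routes to (2), each resting on a substantial theory.

- The proof in [7] removes the $dY$ term by means of a rough flow. It needs differentiability and stability of this flow and its inverse, and their agreement with the Stratonovich flow.
- Diehl, Oberhauser and Riedel [11] lift $B$ and the observation jointly. They then use the solution theory of rough differential equations and tail estimates for the solutions. This requires smoother $L_j$.
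- Friz, Hocquet and Lê [13] solve rough stochastic differential equations by a fixed point argument, built on stochastic sewing in spaces of mixed conditional moments. A John–Nirenberg inequality and a randomisation theorem [14] then lead to the filter. See Bugini, Friz, Lê and Zhang [4], and [2] for jumps. The recent construction in [8] also draws on the mixed-moment estimates.

Our proof stays on a finite time grid until the end. It has three steps.

*Step 1.* We replace the equation for $(X,Y,I)$ by an explicit recursion, which makes sense for every rough path $\boldsymbol\eta$.

*Step 2.* We show that its output is Lipschitz in $\boldsymbol\eta$ and exponentially integrable, uniformly in the mesh.

*Step 3.* We substitute $\boldsymbol\eta=\mathbf Y$. The recursion becomes a small perturbation of the Euler–Maruyama scheme, and conditioning it on $\mathcal Y_t$ only requires Fubini's theorem.

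Step 2 carries the difficulty. Let $Q$ be the displacement of the scheme over an interval, minus its second-order expansion in $\boldsymbol\eta$. We show that the single number

$$\|\mathbb EQ\|+\|Q\|^2$$

is subadditive in the interval, up to an error of order greater than one in its length. Here $\|\cdot\|$ is a bounded-Lipschitz norm with values in $L^2$, taken jointly in the starting point and in $\boldsymbol\eta$. With this norm, the a priori bound and the stability estimate are the same statement. Disjoint intervals give independent random maps, so no conditional moment spaces are needed. Exponential integrability follows from the Lipschitz bound in the starting point.

The ingredients have clear precedents. The scheme is written down in the introduction of [13], where its analysis is left to later work. The induction over grid intervals is Davie's method [9] for deterministic rough equations, and estimating maps in Lipschitz-type norms follows Bailleul [3]. Treating mean and fluctuation separately is the principle behind Lê's stochastic sewing lemma [17]; see [1] for a version for flows. The exponential bound uses the martingale method for concentration, applied to Euler schemes by Frikha and Menozzi [12]. Robust discrete approximations of the filter go back to Clark [5] and Kushner [16].

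Theorems 3 and 4 below give (2), with the same function $\theta$ as in [7], and show that $\theta$ is locally Lipschitz as soon as $Z,h\in\mathrm{Lip}^{2+\epsilon}$. This degree of regularity is already reached by the theory of [13]. Our contribution is the proof.

Section 2 fixes notation. Section 3 states two theorems about the scheme, and Section 4 deduces the filtering result from them. They are proved in Section 5.

## 2. Nomenclature

As in [7], fix $\epsilon\in(0,1)$ and $\alpha\in(\frac1{2+\epsilon},\frac12)$. Put $\beta=(2+\epsilon)\alpha$, so that $2\alpha<1<\beta<3\alpha$.

For an integer $m\ge0$ and $\kappa\in(0,1]$, a function is in $\mathrm{Lip}^{m+\kappa}$ if its derivatives of orders $0,\dots,m$ are bounded and the $m$th is $\kappa$-Hölder. The norm of $L^p(\mathbb P_0)$ is written $\|\cdot\|_p$.

For an interval $J=[s,u]\subset[0,t]$, let $|J|=u-s$ and $B_J=B_u-B_s$. The *lift* $\boldsymbol\eta$ of a smooth path $\eta:[0,t]\to\mathbb R^{d_Y}$ starting at $0$ is the family

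$$\eta^k_J=\eta^k_u-\eta^k_s,\qquad \eta^{jk}_J=\int_s^u(\eta^j_r-\eta^j_s)\,d\eta^k_r .$$

The space $\mathcal C^{0,\alpha}$ of geometric rough paths is the completion of the set of these lifts under

$$
\rho(\boldsymbol\eta,\tilde{\boldsymbol\eta})=\sup_{J,k}\frac{|\eta^k_J-\tilde\eta^k_J|}{|J|^\alpha}+\sup_{J,j,k}\frac{|\eta^{jk}_J-\tilde\eta^{jk}_J|}{|J|^{2\alpha}} .
$$

We set $\mathcal B_R=\{\boldsymbol\eta\in\mathcal C^{0,\alpha}:\rho(\boldsymbol\eta,0)<R\}$. If $J$ is split into a left part $J_1$ and a right part $J_2$, then

$$
\eta^k_J=\eta^k_{J_1}+\eta^k_{J_2},\qquad \eta^{jk}_J=\eta^{jk}_{J_1}+\eta^{jk}_{J_2}+\eta^j_{J_1}\eta^k_{J_2}.\tag{3}
$$

These are Chen's relations. They are immediate for smooth paths and pass to the completion.

The lift $\mathbf Y$ of $Y$ is defined by the same formulas with Stratonovich integrals. It has a version that is a $\mathcal Y_t$-measurable random element of $\mathcal C^{0,\alpha}$ [15, Corollary 13.14]. This fact is needed to state (2), and it is the only result we take from rough path theory.

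## 3. A scheme for SDEs with rough drift

Let $S_0$ be a bounded random vector in $\mathbb R^{d_S}$, independent of $(B,Y)$ under $\mathbb P_0$. Consider vector fields on $\mathbb R^{d_S}$ satisfying

**(a)** $\quad a,b_1,\dots,b_{d_B}\in\mathrm{Lip}^1$ and $c_1,\dots,c_{d_Y}\in\mathrm{Lip}^{2+\epsilon}$.

Put $c_{jk}=(Dc_k)c_j\in\mathrm{Lip}^{1+\epsilon}$ and

$$A_J(x,\boldsymbol\eta)=\sum_kc_k(x)\,\eta^k_J+\sum_{j,k}c_{jk}(x)\,\eta^{jk}_J .$$

Given $n\ge1$, let $\delta=t/n$ and $t_i=i\delta$. To each *cell* $J=[t_i,t_{i+1}]$ we attach the random map

$$\Phi_J(x,\boldsymbol\eta)=x+A_J(x,\boldsymbol\eta)+a(x)\delta+b(x)B_J .\tag{4}$$

The scheme and its output are

$$S^n_0=S_0,\qquad S^n_{i+1}=\Phi_{[t_i,t_{i+1}]}(S^n_i,\boldsymbol\eta),\qquad \Xi^n(\boldsymbol\eta)=S^n_n .$$

Thus $\Xi^n(\boldsymbol\eta)$ is a continuous function of $S_0$, of $n$ increments of $B$, and of $\boldsymbol\eta$.

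**Theorem 1.** *Assume* (a) *and let $R>0$. There is a constant $C$ such that*

$$\|\Xi^n(\boldsymbol\eta)-\Xi^n(\tilde{\boldsymbol\eta})\|_2\le C\rho(\boldsymbol\eta,\tilde{\boldsymbol\eta})\qquad\text{for all }n\ge1,\ \boldsymbol\eta,\tilde{\boldsymbol\eta}\in\mathcal B_R .\tag{5}$$

*Moreover, for each $v\in\mathbb R^{d_S}$,*

$$\sup_{n\ge1}\ \sup_{\boldsymbol\eta\in\mathcal B_R}\mathbb E\,e^{v\cdot\Xi^n(\boldsymbol\eta)}<\infty .\tag{6}$$

**Theorem 2.** *Assume* (a).

(i) *If $\boldsymbol\eta$ is the lift of a smooth path $\eta$, then $\Xi^n(\boldsymbol\eta)\to S^\eta_t$ in $L^2$, where*

$$dS^\eta=a(S^\eta)\,dr+b(S^\eta)\,dB+c(S^\eta)\,d\eta,\qquad S^\eta_0=S_0 .$$

(ii) *We have $\Xi^n(\mathbf Y)\to S_t$ in $L^2$, where $S$ starts at $S_0$ and solves*

$$dS=a(S)\,dr+b(S)\,dB+c(S)\circ dY .\tag{7}$$

Let $\boldsymbol\eta\in\mathcal B_R$. For every smooth lift $\tilde{\boldsymbol\eta}\in\mathcal B_R$, (5) and Theorem 2(i) give

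$$\limsup_{m,n\to\infty}\|\Xi^m(\boldsymbol\eta)-\Xi^n(\boldsymbol\eta)\|_2\le2C\rho(\boldsymbol\eta,\tilde{\boldsymbol\eta}).$$

Smooth lifts are dense, so the limit

$$\Xi(\boldsymbol\eta):=\lim_{n\to\infty}\Xi^n(\boldsymbol\eta)\quad\text{in }L^2$$

exists for every $\boldsymbol\eta\in\mathcal C^{0,\alpha}$. It inherits the bound (5) and, by Fatou's lemma, the bound (6).

In particular, $S^{\eta^m}_t\to\Xi(\boldsymbol\eta)$ in $L^2$ whenever the lifts of smooth paths $\eta^m$ converge to $\boldsymbol\eta$. In [7] the *SDE with rough drift* $\boldsymbol\eta$ is defined by passing to the limit along such sequences. Hence $\Xi(\boldsymbol\eta)$ is the value of its solution at time $t$.

## 4. Assumptions and main results

Let $\mathcal Z_k=Z_k\cdot\nabla_x+\partial_{y_k}$. When the $dY$ integrals are written in Stratonovich form, the drift of the signal is

$$L_0=l_0-\sum_kZ_kh^k-\frac12\sum_k\mathcal Z_kZ_k .$$

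We assume

**(A)** $\quad Z_1,\dots,Z_{d_Y},h^1,\dots,h^{d_Y}\in\mathrm{Lip}^{2+\epsilon}$ and $L_0,L_1,\dots,L_{d_B}\in\mathrm{Lip}^1$.

Assumptions (A1) and (A1′) of [7] have $4+\epsilon$ and $5+\epsilon$ in place of $2+\epsilon$, so each implies (A).

The process $S=(X,Y,I)$ solves (7) with $S_0=(X_0,0,0)$ and

$$
a=\Big(L_0,\ 0,\ -\tfrac12|h|^2-\tfrac12\sum_k\mathcal Z_kh^k\Big),\qquad b_j=(L_j,0,0),\qquad c_k=(Z_k,e_k,h^k),
$$

where $(e_k)$ is the standard basis of $\mathbb R^{d_Y}$. Under (A), these coefficients satisfy (a).

For $s\in\mathbb R^{d_X+d_Y+1}$, write $s=(x,y,\iota(s))$ and $F(s)=f(x,y)e^{\iota(s)}$. Define, on $\mathcal C^{0,\alpha}$,

$$g^f(\boldsymbol\eta)=\mathbb E\,F(\Xi(\boldsymbol\eta)),\qquad \theta(\boldsymbol\eta)=\frac{g^f(\boldsymbol\eta)}{g^1(\boldsymbol\eta)} .$$

By the last paragraph of Section 3, these are the functions studied in [7].

**Theorem 3.** *Under* (A), *$\theta$ is Lipschitz on $\mathcal B_R$ for every $R>0$.*

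*Proof.* Since $f$ is bounded and Lipschitz, $|F(s)-F(\tilde s)|\le C_f(e^{\iota(s)}+e^{\iota(\tilde s)})|s-\tilde s|$. For random vectors $U,\tilde U$ and an event $G$, the Cauchy–Schwarz inequality therefore gives

$$
\big\|1_G\big(F(U)-F(\tilde U)\big)\big\|_1\le C_f\big(\|1_Ge^{\iota(U)}\|_2+\|1_Ge^{\iota(\tilde U)}\|_2\big)\,\|U-\tilde U\|_2 .\tag{8}
$$

Take $G=\Omega$, $U=\Xi(\boldsymbol\eta)$ and $\tilde U=\Xi(\tilde{\boldsymbol\eta})$. By (5) and (6), $g^f$ and $g^1$ are bounded and Lipschitz on $\mathcal B_R$. By Jensen's inequality, $1/g^1(\boldsymbol\eta)\le\mathbb E\,e^{-\iota(\Xi(\boldsymbol\eta))}$, which is bounded on $\mathcal B_R$ by (6). Hence $g^f/g^1$ is Lipschitz there. ∎

**Theorem 4.** *Under* (A), *$\theta(\mathbf Y)=\pi_t(f)$ holds $\mathbb P$-almost surely.*

*Proof.* Put $g^f_n(\boldsymbol\eta)=\mathbb E\,F(\Xi^n(\boldsymbol\eta))$. By (6) and (8), $g^f_n\to g^f$ pointwise.

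Fix $R$ and let $G=\{\mathbf Y\in\mathcal B_R\}\in\mathcal Y_t$. Since $(S_0,B)$ is independent of $\mathcal Y_t$, conditioning a function of $\Xi^n(\mathbf Y)$ on $\mathcal Y_t$ amounts to freezing $\mathbf Y$. Together with (6), this gives

$$\sup_n\big\|1_Ge^{\iota(\Xi^n(\mathbf Y))}\big\|_2<\infty,\qquad \mathbb E\big[1_GF(\Xi^n(\mathbf Y))\mid\mathcal Y_t\big]=1_G\,g^f_n(\mathbf Y).$$

Also $e^{I_t}\in L^2$, because $h$ is bounded. By (8) and Theorem 2(ii), $1_GF(\Xi^n(\mathbf Y))\to1_GF(S_t)$ in $L^1$. Taking conditional expectations, we obtain $1_G\,p_t(f)=1_G\,g^f(\mathbf Y)$ almost surely.

Let $R\to\infty$ along the integers, and repeat the argument with $f=1$. The claim follows from (1), since $\mathbb P$ and $\mathbb P_0$ are equivalent. ∎

**Remark 5.** The proof of Theorem 3 also shows that the discrete filters $g^f_n/g^1_n$ are Lipschitz on $\mathcal B_R$, uniformly in $n$. The auxiliary Theorems 2 and 3 of [7] control the supremum in time of the solution with rough drift. We neither use nor reprove them, since the filter involves only the value at time $t$.

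## 5. Proofs of Theorems 1 and 2

Fix $R$. For points $z=(x,\boldsymbol\eta)$ and $\tilde z=(\tilde x,\tilde{\boldsymbol\eta})$ of $\mathbb R^{d_S}\times\mathcal B_R$, let $d(z,\tilde z)=|x-\tilde x|+\rho(\boldsymbol\eta,\tilde{\boldsymbol\eta})$. A *field* is a random continuous function $V$ of $z$ with values in a Euclidean space. Its norm is

$$
\|V\|=\max\Big\{\sup_z\|V(z)\|_2,\ \sup_{z\ne\tilde z}\frac{\|V(z)-V(\tilde z)\|_2}{d(z,\tilde z)}\Big\}.
$$

Expectations of fields are taken at fixed $z$. For an $\mathbb R^{d_S}$-valued field $\Delta$, we write

$$V^\Delta(x,\boldsymbol\eta)=V\big(x+\Delta(x,\boldsymbol\eta),\boldsymbol\eta\big).$$

We use without comment that $\|\mathbb EV\|\le\|V\|$, that $\|V-\mathbb EV\|\le\|V\|$, and that $\|gV\|\le2\|g\|\|V\|$ for deterministic $g$. Four further elementary inequalities are proved in Lemmas 6 and 7 at the end of the section.

Constants may depend on $R,t,\alpha,\epsilon$, the dimensions and the coefficients, but never on $n$ or on the interval considered. Regarding the coordinates of $\boldsymbol\eta$ as deterministic fields, we have by the definition of $\rho$

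$$\|\eta^k_J\|\le C|J|^\alpha,\qquad\|\eta^{jk}_J\|\le C|J|^{2\alpha},\qquad\text{and hence}\qquad\|A_J\|\le C|J|^\alpha .\tag{9}$$

**Proof of Theorem 1.** A *grid interval* $J$ is a union of consecutive cells. Let $\Phi_J$ be the composition of their maps (4) in chronological order, with $\boldsymbol\eta$ held fixed. Define

$$\Delta_J=\Phi_J-x,\qquad Q_J=\Delta_J-A_J,\qquad N(J)=\|\mathbb EQ_J\|+\|Q_J\|^2 .$$

If $J$ is split at a grid point into a left part $J_1$ and a right part $J_2$, then

$$\Delta_J=\Delta+(\Delta_{J_2})^{\Delta},\qquad\text{where }\Delta:=\Delta_{J_1}.\tag{10}$$

Let $\mathcal G$ be the $\sigma$-field generated by the increments of $B$ in $J_1$. The fields attached to $J_1$ are $\mathcal G$-measurable, and those attached to $J_2$ are independent of $\mathcal G$.

*Step 1: $N$ is almost subadditive.* We claim that there is a constant $C_1$ such that, if $\ell:=|J|\le1$ and $N(J_1),N(J_2)\le\ell^{2\alpha}$, then

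$$N(J)\le N(J_1)+N(J_2)+C_1\ell^\beta .\tag{11}$$

Write $Q_i=Q_{J_i}$. The hypothesis and (9) give

$$\|Q_i\|\le\ell^\alpha,\qquad\|\mathbb EQ_i\|\le\ell^{2\alpha},\qquad\|\Delta\|\le C\ell^\alpha .\tag{12}$$

By (10),

$$Q_J=Q_1+Q_2^\Delta+H,\qquad H:=A_{J_1}+(A_{J_2})^\Delta-A_J ,$$

and Chen's relations (3) turn $H$ into

$$
H=\sum_kU_k\,\eta^k_{J_2}+\sum_{j,k}(c_{jk}^\Delta-c_{jk})\,\eta^{jk}_{J_2},\qquad U_k:=c_k^\Delta-c_k-\sum_jc_{jk}\,\eta^j_{J_1}.
$$

Lemma 7(i), with $\kappa=1$ and with $\kappa=\epsilon$, gives $\|U_k\|\le C\ell^\alpha$ and $\|c^\Delta_{jk}-c_{jk}\|\le C\ell^{\epsilon\alpha}$.

The mean of $U_k$ is smaller than this. Since $\Delta=A_{J_1}+Q_1$ and $c_{jk}=(Dc_k)c_j$,

$$
U_k=\big(c_k^\Delta-c_k-(Dc_k)\Delta\big)+(Dc_k)\Big(\sum_{i,j}c_{ij}\,\eta^{ij}_{J_1}+Q_1\Big).
$$

Thus $\|\mathbb EU_k\|\le C\ell^{(1+\epsilon)\alpha}$, by Lemma 7(ii), (9) and (12). Altogether,

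$$\|H\|\le C\ell^{2\alpha},\qquad\|\mathbb EH\|\le C\ell^\beta .\tag{13}$$

We now bound the two terms of $N(J)$. By Lemma 6(i), $\mathbb E[Q_2^\Delta]=\mathbb E[(\mathbb EQ_2)^\Delta]$, and so

$$
\|\mathbb EQ_J\|\le\|\mathbb EQ_1\|+(1+C\ell^\alpha)\|\mathbb EQ_2\|+C\ell^\beta\le\|\mathbb EQ_1\|+\|\mathbb EQ_2\|+C\ell^{3\alpha}+C\ell^\beta .
$$

Next, write

$$Q_J=(Q_1+M)+\big((\mathbb EQ_2)^\Delta+H\big),\qquad M:=(Q_2-\mathbb EQ_2)^\Delta .$$

By Lemma 6(i), $\mathbb E[M\mid\mathcal G]=0$ and $\|M\|\le(1+C\ell^\alpha)\|Q_2\|$. By the same lemma, (12) and (13), the first bracket has norm at most $C\ell^\alpha$ and the second at most $C\ell^{2\alpha}$. Hence Lemma 6(ii) gives

$$
\|Q_J\|^2\le\|Q_1+M\|^2+C\ell^{3\alpha}\le\|Q_1\|^2+\|M\|^2+C\ell^{3\alpha}\le\|Q_1\|^2+\|Q_2\|^2+C\ell^{3\alpha}.
$$

Adding the two bounds and using $\ell^{3\alpha}\le\ell^\beta$ proves (11).

*Step 2: induction on short intervals.* For a cell we have $Q_J=a\delta+bB_J$, so $N(J)\le C_0|J|$ for a constant $C_0$. Put

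$$\lambda=(2/3)^{\beta-1}<1,\qquad C_2=\frac{C_1}{1-\lambda},$$

and choose $\ell_0\in(0,1]$ with $(C_0+C_2)\ell_0^{1-2\alpha}\le1$. We show, by induction on the number of cells in $J$, that

$$N(J)\le C_0|J|+C_2|J|^\beta\qquad\text{whenever }|J|\le\ell_0 .\tag{14}$$

Suppose $J$ has at least two cells and length $\ell\le\ell_0$. Split it so that $|J_1|,|J_2|\le2\ell/3$. Then $|J_1|^\beta+|J_2|^\beta\le\lambda\ell^\beta$. By the induction hypothesis, $N(J_i)\le(C_0+C_2)\ell\le\ell^{2\alpha}$. So (11) applies and yields

$$N(J)\le C_0\ell+(\lambda C_2+C_1)\ell^\beta=C_0\ell+C_2\ell^\beta .$$

*Step 3: proof of* (5). By (9) and Step 2, $\|\Delta_J\|\le C$ if $J$ is a cell or if $|J|\le\ell_0$. Every grid interval can be cut into at most $1+2t/\ell_0$ such pieces, because a block of $\max(1,\lfloor\ell_0/\delta\rfloor)$ cells has length at least $\ell_0/2$. By (10) and Lemma 6(i),

$$1+\|\Delta_J\|\le(1+\|\Delta_{J_1}\|)(1+\|\Delta_{J_2}\|).$$

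Consequently there is a constant $C_3$ with

$$\|\Delta_J\|\le C_3\qquad\text{for every grid interval }J.\tag{15}$$

Since $\Xi^n(\boldsymbol\eta)=S_0+\Delta_{[0,t]}(S_0,\boldsymbol\eta)$, conditioning on $S_0$ gives (5).

*Step 4: proof of* (6). Fix $\boldsymbol\eta\in\mathcal B_R$ and $v$. Constants may now depend on $v$. Let

$$u_i(x)=v\cdot\mathbb E\,\Phi_{[t_i,t]}(x,\boldsymbol\eta)\quad(0\le i<n),\qquad u_n(x)=v\cdot x .$$

By (15), each $u_i$ has Lipschitz constant at most $(1+C_3)|v|$, and $|u_0(x)-v\cdot x|\le C_3|v|$.

Fix $x$ and a cell $J=[t_i,t_{i+1}]$, and put $\xi=u_{i+1}(\Phi_J(x,\boldsymbol\eta))$. By independence of the increments of $B$, $\mathbb E\xi=u_i(x)$. By (4) and the boundedness of $b$, $\xi$ is a $C$-Lipschitz function of $B_J$. Let $\xi'$ be an independent copy of $\xi$, and let $\Gamma$ be a standard Gaussian vector in $\mathbb R^{d_B}$. Jensen's inequality and symmetry give

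$$
\mathbb E\,e^{\xi-u_i(x)}\le\mathbb E\,e^{\xi-\xi'}=\mathbb E\cosh(\xi-\xi')\le\mathbb E\cosh\big(C\sqrt{2\delta}\,|\Gamma|\big)\le1+C'\delta .
$$

The last inequality follows from the power series of $\cosh$ and $\delta\le t$. As $S^n_i$ is independent of $B_J$, we get

$$\mathbb E\,e^{u_{i+1}(S^n_{i+1})}\le(1+C'\delta)\,\mathbb E\,e^{u_i(S^n_i)} .$$

Iterating, $\mathbb E\,e^{v\cdot\Xi^n(\boldsymbol\eta)}\le e^{C't+C_3|v|}\,\mathbb E\,e^{v\cdot S_0}$. This proves (6), since $S_0$ is bounded. ∎

**Proof of Theorem 2.** This is the usual argument for the Euler–Maruyama scheme. In both cases, denote the limiting process by $S$. It solves an Itô equation

$$dS=\bar a(r,S)\,dr+\bar b(S)\,d\bar B$$

whose coefficients are bounded and Lipschitz in the state, uniformly in $r$:

- in case (i), $\bar a=a+\sum_kc_k\dot\eta^k_r$, $\ \bar b=b$ and $\bar B=B$;
- in case (ii), $\bar a=a+\frac12\sum_kc_{kk}$, $\ \bar b=(b,c)$ and $\bar B=(B,Y)$.

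On the cell $J=[t_i,t_{i+1}]$ the scheme reads

$$
S^n_{i+1}=S^n_i+\int_J\bar a(r,S^n_i)\,dr+\bar b(S^n_i)\bar B_J+\zeta_i,\qquad \zeta_i=\sum_{j,k}c_{jk}(S^n_i)\,w^{jk}_i .
$$

In case (i), $w^{jk}_i=\eta^{jk}_J=O(\delta^2)$. In case (ii), $w^{jk}_i$ is the Itô integral $\int_J(Y^j_r-Y^j_{t_i})\,dY^k_r$, so the $\zeta_i$ are martingale differences with $\|\zeta_i\|_2\le C\delta$. In either case, $\|\sum_{i<m}\zeta_i\|_2^2\le C\delta$ for $m\le n$.

Let $\varepsilon_m=\|S^n_m-S_{t_m}\|_2^2$. We have $\|S_r-S_{t_i}\|_2^2\le C\delta$ for $r\in[t_i,t_{i+1}]$. The Cauchy–Schwarz inequality and Itô's isometry therefore give

$$
\varepsilon_m\le C\delta+C\sum_{i<m}\int_{t_i}^{t_{i+1}}\|S^n_i-S_r\|_2^2\,dr\le C\delta+C\delta\sum_{i<m}\varepsilon_i .
$$

By the discrete Gronwall lemma, $\varepsilon_n\le C\delta\to0$. ∎

It remains to prove the inequalities for fields used above. All fields in the two lemmas have finite norm.

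**Lemma 6.** *Let $\mathcal G$ be a sub-$\sigma$-field of $\mathcal F$.*

(i) *If $\Delta$ is $\mathcal G$-measurable and $V$ is independent of $\mathcal G$ (for instance, deterministic), then*

$$\mathbb E[V^\Delta\mid\mathcal G]=(\mathbb EV)^\Delta,\qquad\|V^\Delta\|\le(1+\|\Delta\|)\,\|V\| .$$

(ii) *If $V$ is $\mathcal G$-measurable and $\mathbb E[M\mid\mathcal G]=0$, then $\|V+M\|^2\le\|V\|^2+\|M\|^2$.*

*Proof.* (i) Conditioning on $\mathcal G$ freezes $\Delta$. This gives the identity, the bound $\mathbb E[|V^\Delta(z)|^2\mid\mathcal G]\le\|V\|^2$, and

$$\mathbb E\big[|V^\Delta(z)-V^\Delta(\tilde z)|^2\mid\mathcal G\big]^{1/2}\le\|V\|\big(d(z,\tilde z)+|\Delta(z)-\Delta(\tilde z)|\big).$$

Now take $L^2$ norms.

(ii) In $L^2$, $V(z)$ is orthogonal to $M(z)$, and $V(z)-V(\tilde z)$ is orthogonal to $M(z)-M(\tilde z)$. Apply Pythagoras' theorem to both pairs. ∎

**Lemma 7.** *Let $g$ be a function on $\mathbb R^{d_S}$ and let $\Delta$ be a field. The following hold with $C$ independent of $\Delta$.*

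(i) *If $g\in\mathrm{Lip}^{1+\kappa}$ with $0<\kappa\le1$, then $\|g^\Delta-g\|\le C(\|\Delta\|^\kappa+\|\Delta\|)$.*

(ii) *If $g\in\mathrm{Lip}^{2+\epsilon}$, then $\|\mathbb E[g^\Delta-g-(Dg)\Delta]\|\le C(\|\Delta\|^{1+\epsilon}+\|\Delta\|^2)$.*

*Proof.* Put $T_1(x,u)=g(x+u)-g(x)$ and $T_2(x,u)=T_1(x,u)-Dg(x)u$.

In case (i), $|T_1|\le C|u|$, $|\partial_xT_1|\le C|u|^\kappa$ and $|\partial_uT_1|\le C$.

In case (ii), $|T_2|\le C|u|^2$, and

$$
|\partial_xT_2|=|Dg(x+u)-Dg(x)-D^2g(x)u|\le C|u|^{1+\epsilon},\qquad|\partial_uT_2|=|Dg(x+u)-Dg(x)|\le C|u| .
$$

Changing first $x$ and then $u$, we obtain

$$
\begin{aligned}
|T_1(x,u)-T_1(\tilde x,\tilde u)|&\le C|u|^\kappa|x-\tilde x|+C|u-\tilde u|,\\
|T_2(x,u)-T_2(\tilde x,\tilde u)|&\le C|u|^{1+\epsilon}|x-\tilde x|+C(|u|+|\tilde u|)\,|u-\tilde u| .
\end{aligned}
$$

Substitute $u=\Delta(z)$ and $\tilde u=\Delta(\tilde z)$. Take $L^2$ norms in the bounds on $T_1$ and its increment, and $L^1$ norms in the bounds on $T_2$ and its increment. Since $2\kappa\le2$ and $1+\epsilon\le2$, the inequalities of Jensen and Cauchy–Schwarz give (i) and (ii). ∎
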